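\documentclass[12pt]{amsart}
\usepackage{latexsym, amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title[Images of Locally Finite Derivations]
{Images of Locally Finite Derivations of Polynomial Algebras in Three and More Variables}
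\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic zero. We prove that every locally finite derivation and every locally finite $\cE$-derivation of $k[x,y,z]$ has a Mathieu subspace as its image. We also give a linear locally nilpotent derivation in four variables whose image is not a Mathieu subspace. Thus Zhao's LFED conjecture holds for the polynomial algebra in $n$ variables if and only if $n\le 3$.
\end{abstract}

\maketitle

\section{\bf Introduction}\label{S1}

Van den Essen, Wright and Zhao \cite[Theorem 3.1]{EWZ} proved that locally finite derivations of a polynomial algebra in two variables, in characteristic zero, have Mathieu subspaces as their images. Here we determine all numbers of variables for which this is true.

Zhao's {\it LFED conjecture} \cite{Z2} predicts the same conclusion for locally finite derivations of all algebras in characteristic zero. It also predicts it for locally finite {\it $\cE$-derivations}, which are the maps $1-\phi$ with $\phi$ a locally finite algebra endomorphism. Jia, Du and Tian \cite{JDT} settled the case of $\cE$-derivations in two variables. In three variables, the conjecture was proved for linear locally nilpotent derivations by Liu and Sun \cite{LS}, for locally nilpotent derivations of rank two and homogeneous ones of rank three by Sun and Liu \cite{SL}, and for linear derivations and linear $\cE$-derivations by Tian, Du and Jia \cite{TDJ}. In the opposite direction, Long \cite{L1, L2} recently disproved two related statements, the Gaussian moments conjecture and the Mathieu conjecture for $SU(2)$. To our knowledge, the LFED conjecture has remained open for polynomial algebras in $n$ variables for every $n\ge 3$.

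In all that follows, $k$ is a field of characteristic zero, algebras are commutative, and algebras and their homomorphisms are unital. Derivations and endomorphisms are linear over the ground field. A linear map is {\it locally finite} if every vector lies in a finite dimensional invariant subspace.

The paper is organized in the following way.

Section \ref{S2} introduces a strengthening of the Mathieu property and proves two lemmas on power sums. In Section \ref{S3} we treat locally nilpotent derivations with principal plinth ideal on factorial domains of any dimension (Theorem \ref{ThmLND}). This covers all locally nilpotent derivations of $k[x,y,z]$.

In Section \ref{S4} we prove the main result, Theorem \ref{MainThm}: {\it for $n\le 3$, the image of every locally finite derivation or $\cE$-derivation of $k[x_1,\dots,x_n]$ is a Mathieu subspace.} In Section \ref{S5} we adapt Long's construction to show that {\it for every $n\ge 4$ this fails, both for derivations and for $\cE$-derivations} (Theorem \ref{ThmCounter} and Corollary \ref{Final}).

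\section{\bf Preliminaries}\label{S2}

The first notion below is due to Zhao \cite{Z1}. The second one is an auxiliary notion, which will allow us to average over finite groups.

\begin{defi}\label{Def}
Let $M$ be a $k$-subspace of a $k$-algebra $A$.
\begin{enumerate}
\item[(a)] $M$ is a Mathieu subspace of $A$ if, whenever $f\in A$ and $f^m\in M$ for all $m\ge 1$, each $g\in A$ satisfies $gf^m\in M$ for all $m\gg 0$.
\item[(b)] $M$ has property $(\Sigma)$ if, whenever $f_1,\dots,f_\nu\in A$ and $f_1^m+\dots+f_\nu^m\in M$ for all $m\ge 1$, each $g\in A$ satisfies $gf_i^m\in M$ for all $i$ and all $m\gg 0$.
\end{enumerate}
\end{defi}

Taking $\nu=1$, we see that (b) implies (a). Both properties pass to finite intersections, and to inverse images under algebra homomorphisms.

We will twice use the following standard fact.

\begin{lemma}\label{ModL}
Let $\Lambda$ be a finitely generated subring of a field of characteristic zero. Then for infinitely many primes $\ell$ there is a ring homomorphism $\Lambda\to\bF_\ell$.
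\end{lemma}

\begin{proof}
By the Nullstellensatz, $\Lambda\otimes\bQ$ maps onto a number field $\bQ(\xi)$, where we may take $\xi$ to be an algebraic integer. Let $P\in \bZ[T]$ be its minimal polynomial. For some integer $c\ge 1$, the image of $\Lambda$ lies in $\bZ[1/c][\xi]\simeq\bZ[1/c][T]/(P)$. A nonconstant integer polynomial has a root modulo infinitely many primes, and any such prime not dividing $c$ will do.
\end{proof}

Integrals of polynomials are understood formally, by means of antiderivatives. The next lemma is known for $\nu=1$ (see \cite{FPYZ}). The reduction modulo a prime in its proof is borrowed from that case, where to our knowledge it is due to M.~Boyarchenko.

\begin{lemma}\label{Moment}
Let $E$ be a field of characteristic zero, $\alpha\ne\beta$ elements of $E$, and $u_1,\dots,u_\nu\in E[T]$. If
\[
\sum_{i=1}^\nu\int_\alpha^\beta u_i(T)^m\,dT=0\qquad\text{for all } m\ge 1,
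\]
then $u_1=\dots=u_\nu=0$.
\end{lemma}

\begin{proof}
We may assume that $E$ is algebraically closed and, after an affine substitution, that $\alpha=0$ and $\beta=1$. Suppose that the $u_i$ are not all zero, and let $d$ be their largest degree. Newton's identities exclude $d=0$. Number the $u_i$ so that those of degree $d$ are $u_1,\dots,u_e$, and write their leading coefficients as $b_1^d,\dots,b_e^d$.

Let $\zeta$ be a primitive $d$-th root of unity. Let $\Lambda$ be the ring generated by the coefficients of the $u_i$, the elements $b_i^{\pm1}$, $\zeta$, and $(\zeta^j-1)^{-1}$ for $0<j<d$. By Lemma \ref{ModL}, there is a homomorphism $\Lambda\to\bF_\ell$ with $\ell>\nu$. The image of $\zeta$ has order $d$, so $m:=(\ell-1)/d$ is a positive integer.

Write $\sum_i u_i^m=\sum_{j=0}^{\ell-1}a_jT^j$ with $a_j\in\Lambda$. The hypothesis says that $\sum_j a_j/(j+1)=0$. Multiplying by $\ell!$ gives $(\ell-1)!\,a_{\ell-1}\in\ell\Lambda$, so $a_{\ell-1}$ maps to $0$ in $\bF_\ell$. But $a_{\ell-1}=\sum_{i=1}^e b_i^{\ell-1}$ maps to $e$, and $0<e<\ell$. This is a contradiction.
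\end{proof}

Now let $z=(z_1,\dots,z_r)$, where $r\ge 0$. For a Laurent polynomial $f$ in $z$, we write $\CT(f)$ for its constant term and $\supp(f)\subset\bZ^r$ for the set of exponents occurring in it. We need the theorem of Duistermaat and van der Kallen.

\begin{theo}[\cite{DK}]\label{DvdK}
If $f\in\bC[z,z^{-1}]$ and $\CT(f^m)=0$ for all $m\ge1$, then $0$ is not in the convex hull of $\supp(f)$.
\end{theo}

It has the following extension to power sums and to coefficient rings with nilpotent elements.

\begin{lemma}\label{CTLemma}
Let $I$ be an ideal of a finitely generated $\bC$-algebra $A$. Then the subspace $\{f\in A[z,z^{-1}]\mid \CT(f)\in I\}$ of $A[z,z^{-1}]$ has property $(\Sigma)$.
\end{lemma}

\begin{proof}
First we claim that if $f_1,\dots,f_\nu\in\bC[z,z^{-1}]$ satisfy $\sum_i\CT(f_i^m)=0$ for all $m\ge1$, then $\CT(f_i^m)=0$ for all $i$ and all $m\ge 1$. We use a well-known congruence of Lucas type (compare \cite{SS}).

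Fix $m$, and put $h_i=f_i^m$ and $c_i=\CT(h_i)$. If some $c_i$ is nonzero, then $c:=\sum_i c_i^j\ne0$ for some $j\ge 1$, by Newton's identities. Map the ring generated by $c^{-1}$ and the coefficients of the $h_i$ to a field $\bF_\ell$, where $\ell$ exceeds the absolute values of all coordinates of all points of the sets $\supp(h_i)$. Denote images by bars, and put $n=1+\ell+\dots+\ell^{j-1}$. Then
\[
\bar h_i(z)^n=\bar h_i(z)\,\bar h_i(z^\ell)\cdots\bar h_i(z^{\ell^{j-1}}).
\]
Suppose that $\alpha_0+\ell\alpha_1+\dots+\ell^{j-1}\alpha_{j-1}=0$ with all $\alpha_t\in\supp(h_i)$. Then $\alpha_0\in\ell\bZ^r$, so $\alpha_0=0$, and by induction all $\alpha_t$ vanish. Hence $\CT(\bar h_i^n)=\bar c_i^{\,j}$. Summing over $i$ and using the hypothesis for the exponent $mn$, we get $\bar c=0$. This is impossible since $c$ is a unit, and the claim follows.

We turn to the lemma, which is trivial if $I=A$. By primary decomposition we may assume that $I$ is primary, and after passing to $A/I$ that $I=0$. The nilradical $P$ of $A$ is then prime, and $P^e=0$ for some $e\ge 1$. Let $f_1,\dots,f_\nu\in A[z,z^{-1}]$ satisfy $\sum_i\CT(f_i^m)=0$ for all $m\ge1$. Write $f_i=f_i'+f_i''$, where $f_i''$ consists of the terms with coefficients in $P$.

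By the Nullstellensatz, there is a $\bC$-algebra homomorphism $A\to\bC$ that kills $P$ but none of the nonzero coefficients of the $f_i'$. Apply the claim and Theorem \ref{DvdK} to the images of the $f_i$. We obtain linear forms $\lambda_i$ on $\bR^r$ with $\lambda_i\ge1$ on the (possibly empty) set $\supp(f_i')$. For $g\in A[z,z^{-1}]$ and $m\ge e$ we have
\[
gf_i^m=\sum_{j=0}^{e-1}\binom mj\, g\,(f_i'')^j(f_i')^{m-j}.
\]
So $\lambda_i\ge m-C$ on $\supp(gf_i^m)$, with $C$ independent of $m$. Therefore $\CT(gf_i^m)=0$ for $m\gg0$.
\end{proof}

\section{\bf Images of Locally Nilpotent Derivations}\label{S3}

Let $A$ be a $k$-domain, $D\ne0$ a locally nilpotent derivation of $A$, and $R=\ker D$. The nonzero ideal $R\cap\im D$ of $R$ is the {\it plinth ideal} of $D$. We recall two basic facts (see \cite[Chapter 1]{Fr}).

\begin{enumerate}
\item[(F1)] $R$ is factorially closed: if $a,b\in A$ and $0\ne ab\in R$, then $a,b\in R$. In particular, if $A$ is a UFD, then so is $R$, and prime elements of $R$ are prime in $A$.
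\item[(F2)] If $s\in A$ and $0\ne Ds=p\in R$, then $s$ is transcendental over $R$ and $A[1/p]=R[1/p][s]$.
\end{enumerate}

The aim of this section is the following result.

\begin{theo}\label{ThmLND}
Assume that $A$ is a UFD and that the plinth ideal of $D$ is a principal ideal $pR$. Choose $s\in A$ with $Ds=p$, and let $p_0\in R$ be a generator of the radical of $pR$.
\begin{enumerate}
\item[(a)] If $f_1,\dots,f_\nu\in A$ and $\sum_i f_i^m\in\im D$ for all $m\ge1$, then every $f_i$ lies in $p_0R[s]$.
\item[(b)] If $f\in p_0R[s]$ and $g\in A$, then $gf^m\in\im D$ for all $m\gg0$.
\end{enumerate}
Hence $\im D$ has property $(\Sigma)$, and is a Mathieu subspace of $A$.
\end{theo}

For the proof, let $K$ be the fraction field of $R$, and let $q\in R$ be a prime factor of $p$. By (F1), the local rings $R_{qR}\subset A_{qA}$ are discrete valuation rings with the same uniformizer $q$. Hence $A_{qA}\cap K=R_{qR}$, and the residue field $\kappa$ of $R_{qR}$ is a subfield of the residue field of $A_{qA}$. We denote residue classes by bars. The assumption on the plinth ideal is used only in the next lemma.

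\begin{lemma}\label{TwoPoints}
There are distinct elements $\alpha,\beta$ of an algebraic closure of $\kappa$ such that $H(\alpha)=H(\beta)$ for every $H\in\kappa[T]$ with $H(\bar s)\in\kappa$.
\end{lemma}

\begin{proof}
Suppose that $\bar s\in\kappa$. Then $as-b=qc$ for some $a,b\in R$ and $c\in A$ with $a\notin qR$. Applying $D$ gives $Dc=a\,(p/q)$. This element lies in $R\cap\im D=pR$, which forces $a\in qR$. So $\bar s\notin\kappa$.

If $\bar s$ is transcendental over $\kappa$, then only constant polynomials satisfy $H(\bar s)\in\kappa$, and we take $\alpha=0$, $\beta=1$. Otherwise the minimal polynomial of $\bar s$ over $\kappa$ has degree at least two. It is separable, since $\kappa\supset k$. It divides $H(T)-H(\bar s)$ whenever $H(\bar s)\in\kappa$, so we may take two of its roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLND}]
(a) We may assume that the $f_i$ are not all zero. By (F2), $f_i=P_i(s)$ with $P_i\in R[1/p][T]$. As $R$ is a UFD, it suffices to show that all coefficients of the $P_i$ have positive $q$-adic valuation, for each prime factor $q$ of $p$.

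Let $e$ be the least of these valuations, and suppose that $e\le0$. The polynomials $U_i=q^{-e}P_i$ lie in $R_{qR}[T]$, and their reductions $\bar U_i\in\kappa[T]$ are not all zero. For $m\ge1$, put
\[
H_m(T)=\sum_{i=1}^\nu\int_0^TU_i(t)^m\,dt\ \in R_{qR}[T],
\]
and choose $F_m\in A$ with $DF_m=\sum_if_i^m$. The derivation $D$ extends to $K[s]\supset A$ as $p\,\p/\p s$, and
\[
D\bigl(H_m(s)\bigr)=p\,q^{-em}\sum_if_i^m=D\bigl(p\,q^{-em}F_m\bigr).
\]
Therefore $c_m:=H_m(s)-p\,q^{-em}F_m$ lies in $K$. Since $e\le 0$ and $q$ divides $p$, we have $p\,q^{-em}F_m\in qA$. It follows that $c_m\in A_{qA}\cap K=R_{qR}$ and that $\bar H_m(\bar s)=\bar c_m\in\kappa$. With $\alpha,\beta$ as in Lemma \ref{TwoPoints}, we obtain
\[
\sum_{i=1}^\nu\int_\alpha^\beta\bar U_i(T)^m\,dT=\bar H_m(\beta)-\bar H_m(\alpha)=0\qquad\text{for all }m\ge1.
\]
By Lemma \ref{Moment}, all $\bar U_i$ are zero, a contradiction.

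(b) By (F2), $p^jg\in R[s]$ for some $j\ge0$. For large $m$, the element $p^{j+1}$ divides $p_0^m$ in $R$. Then $gf^m\in pR[s]=D(R[s])$.
\end{proof}

In three variables the assumption on the plinth ideal always holds. This is a theorem of Daigle and Kaliman, which builds on work of Bonnet \cite{B}.

\begin{theo}[{\cite[Theorem 1]{DaK}}]\label{Plinth}
The plinth ideal of every nonzero locally nilpotent derivation of $k[x,y,z]$ is principal.
\end{theo}

Combining Theorems \ref{ThmLND} and \ref{Plinth}, we get

\begin{corol}\label{LND3}
The image of every nonzero locally nilpotent derivation of $k[x,y,z]$ has property $(\Sigma)$.
\end{corol}

\section{\bf Images of Locally Finite Derivations and $\cE$-Derivations of $k[x,y,z]$}\label{S4}

We now come to our main theorem.

\begin{theo}\label{MainThm}
Let $n\le3$, and let $\delta$ be a locally finite derivation or a locally finite $\cE$-derivation of $A=k[x_1,\dots,x_n]$. Then $\im\delta$ is a Mathieu subspace of $A$.
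\end{theo}

We will deduce it from a statement about gradings.

\begin{propo}\label{Graded}
Let $A=\bC[x,y,z]=\bigoplus_{\gamma\in\Gamma}A_\gamma$ be a $\bC$-algebra grading by a finitely generated abelian group $\Gamma$. Let $N$ be a locally nilpotent derivation of $A$, possibly zero, with $N(A_\gamma)\subset A_\gamma$ for all $\gamma$. Then
\begin{equation}\label{DefM}
M:=N(A_0)\oplus\bigoplus_{\gamma\ne0}A_\gamma
\end{equation}
is a Mathieu subspace of $A$.
\end{propo}

The proofs use four more results from the literature.

\begin{enumerate}
\item[(F3)] (Kaliman, Koras, Makar-Limanov and Russell \cite{KKMR, KR}.) Every algebraic $\bC^*$-action on $\bC^3$ is linearizable. Equivalently, every $\bZ$-grading of $\bC[x,y,z]$ admits a system of three homogeneous coordinates.
\item[(F4)] (Vasconcelos \cite{V}; see also \cite[Chapter 1]{Fr}.) Let $B\subset B'$ be an integral extension of $k$-domains. A derivation of $B'$ that restricts to a locally nilpotent derivation of $B$ is locally nilpotent.
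\item[(F5)] (Rentschler \cite{R}.) In suitable coordinates $v,w$, a locally nilpotent derivation of a polynomial algebra in two variables over $k$ has the form $h(v)\p_w$. In particular, its image is an ideal.
\item[(F6)] (Nagamine \cite{N}.) If $k[x,y,z]=A'\oplus J$ with $A'$ a $k$-subalgebra and $J$ an ideal, then $A'$ is a polynomial algebra over $k$ in at most three variables.
\end{enumerate}

\begin{lemma}\label{Torus}
In the situation of Proposition \ref{Graded}, assume that $\Gamma=\bZ^r$ and $A_0\ne A$. Then $N(A_0)$ is an ideal of $A_0$.
\end{lemma}

\begin{proof}
We may assume that $N(A_0)\ne0$. Suppose first that $\trdeg_\bC A_0\le1$. By (F2), the kernel of $N|_{A_0}$ is algebraic over $\bC$, so it equals $\bC$. By (F2) again, $A_0=\bC[s]$ with $Ns=1$. Thus $N(A_0)=A_0$.

Now suppose that $\trdeg_\bC A_0\ge2$. Nonzero homogeneous elements with $\bZ$-linearly independent degrees are algebraically independent over $A_0$. As $A_0\neq A$, it follows that $\trdeg_\bC A_0=2$ and that the degrees occurring in $A$ generate an infinite cyclic group. By (F3), we may assume that $x,y,z$ are homogeneous.

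Then $A_0$ is the algebra of the monoid $S\subset\bN^3$ of exponents of the monomials of degree zero. The group $\bZ S$ has rank two, and $S=\bZ S\cap\bR_{\ge0}^3$. So $\Spec A_0$ is the affine toric surface of a strongly convex two-dimensional cone. Such a surface is a cyclic quotient of the plane \cite[Section 2.2]{Fu}. That is, $A_0\simeq\bC[v,w]^\mu$, where $\mu\subset GL_2(\bC)$ is a finite cyclic group, possibly trivial, acting freely on $\bC^2\setminus\{0\}$.

The map $\bC^2\setminus\{0\}\to\Spec A_0$ is \'etale, so $N|_{A_0}$ lifts to a unique vector field on $\bC^2\setminus\{0\}$. By uniqueness, the lift is $\mu$-invariant. Since regular functions on $\bC^2\setminus\{0\}$ are polynomials, it is a derivation $\tilde N$ of $\bC[v,w]$. By (F4), $\tilde N$ is locally nilpotent, and by (F5), $\im\tilde N$ is an ideal. Averaging over $\mu$ shows that $N(A_0)=A_0\cap\im\tilde N$, which is an ideal of $A_0$.
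\end{proof}

\begin{proof}[Proof of Proposition \ref{Graded}]
Write $\Gamma=\bZ^r\oplus\Gamma'$ with $\Gamma'$ finite. Forgetting $\Gamma'$ gives a $\bZ^r$-grading $A=\bigoplus_\alpha A^{(\alpha)}$, which $N$ preserves. Let $\pi$ be the projection of $A$ onto $B:=A^{(0)}$, and put
\[
M'=\{f\in A\mid\pi(f)\in N(B)\}.
\]

First we show that $M'$ has property $(\Sigma)$. If $B=A$ and $N\ne0$, this is Corollary \ref{LND3}. In all other cases $N(B)$ is an ideal of $B$, either because $N=0$ or by Lemma \ref{Torus}. Let $I$ be the ideal of $A$ that it generates. Since $\pi$ is $B$-linear, $I\cap B=N(B)$. Consider the algebra homomorphism
\[
\psi:A\to A[z_1^{\pm1},\dots,z_r^{\pm1}]
\]
that sends $f\in A^{(\alpha)}$ to $fz_1^{\alpha_1}\cdots z_r^{\alpha_r}$, where the $z_i$ are new variables. We have $\CT(\psi(f))=\pi(f)$ for all $f\in A$. So $M'$ is the inverse image under $\psi$ of the subspace in Lemma \ref{CTLemma}, and it has property $(\Sigma)$.

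Second, let the finite group $G=\Hom(\Gamma',\bC^*)$ act on $A$ by algebra automorphisms, with $\sigma\in G$ acting on $A_{(\alpha,\gamma')}$ as the scalar $\sigma(\gamma')$. For $f\in A$, the component of $f$ in $A_0$ is $|G|^{-1}\pi\bigl(\sum_{\sigma}\sigma(f)\bigr)$. Moreover, $N(B)\cap A_0=N(A_0)$. Hence
\begin{equation}\label{Average}
f\in M\iff\sum_{\sigma\in G}\sigma(f)\in M'.
\end{equation}

Finally, let $f,g\in A$ with $f^m\in M$ for all $m\ge1$. By (\ref{Average}), $\sum_\sigma\sigma(f)^m\in M'$ for all $m\ge1$. Property $(\Sigma)$ gives $\sigma(g)\sigma(f)^m\in M'$ for all $\sigma\in G$ and all $m\gg0$. Summing over $\sigma$ and using (\ref{Average}) once more, we get $gf^m\in M$ for $m\gg0$.
\end{proof}

The link with locally finite maps is the Jordan--Chevalley decomposition. Its use for describing images is not new (see \cite{EZ}).

\begin{lemma}\label{Jordan}
Let $A$ be a finitely generated $\bC$-domain. Let $\delta$ be a locally finite derivation of $A$, or let $\delta=1-\phi$ for a locally finite automorphism $\phi$ of $A$. Then $\im\delta$ has the form $(\ref{DefM})$, for some grading of $A$ by a finitely generated abelian group and some locally nilpotent derivation $N$ preserving each graded component.
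\end{lemma}

\begin{proof}
Let $\delta$ be a derivation. Then $A$ is the direct sum of the generalized eigenspaces $A_\lambda$ of $\delta$, and the Leibniz rule gives $A_\lambda A_{\lambda'}\subset A_{\lambda+\lambda'}$. Since $A$ has finitely many homogeneous generators, the eigenvalues generate a finitely generated subgroup of $\bC$. The map $N$ that equals $\delta-\lambda$ on $A_\lambda$ is a locally nilpotent derivation. The assertion follows, because $\delta$ is bijective on $A_\lambda$ for $\lambda\ne0$ and equals $N$ on $A_0$.

Now let $\phi$ be any locally finite endomorphism, with generalized eigenspaces $A(\lambda)$. If $V\subset A(\lambda)$ and $W\subset A(\lambda')$ are finite dimensional and $\phi$-invariant, then $\lambda\lambda'$ is the only eigenvalue of $\phi\otimes\phi$ on $V\otimes W$. Multiplication $V\otimes W\to A$ intertwines $\phi\otimes\phi$ with $\phi$. Therefore
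\begin{equation}\label{Mult}
A=\bigoplus_{\lambda\in\bC}A(\lambda),\qquad A(\lambda)A(\lambda')\subset A(\lambda\lambda').
\end{equation}
If $\phi$ is an automorphism, this is a grading by a finitely generated subgroup of $\bC^*$, with neutral component $A(1)$. The map $\phi_u$ that equals $\lambda^{-1}\phi$ on $A(\lambda)$ is an algebra automorphism, and $\phi_u-1$ is locally nilpotent. So $N=\log\phi_u$ is a locally nilpotent derivation (see \cite[Section 2.1]{E}), and it preserves each $A(\lambda)$. For $\lambda\ne1$, the map $1-\phi$ is bijective on $A(\lambda)$. On $A(1)$ it equals
\begin{equation}\label{ExpImage}
1-\exp N=-N\circ\sum_{j\ge0}\frac{N^j}{(j+1)!}.
\end{equation}
The last sum is bijective on $A(1)$, so $(1-\phi)(A(1))=N(A(1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
First we reduce to $k=\bC$, as in \cite{JDT}. Let $f,g\in A$ with $f^m\in\im\delta$ for all $m\ge1$. Let $k_0\subset k$ be the field generated by the coefficients of $f$, $g$ and the $\delta(x_i)$. Then $\delta$ restricts to a derivation or $\cE$-derivation $\delta_0$ of $k_0[x_1,\dots,x_n]$. For any extension $E$ of $k_0$, the $E$-linear extension of $\delta_0$ is locally finite if and only if $\delta_0$ is, and its image meets $k_0[x_1,\dots,x_n]$ in $\im\delta_0$. We apply this to $E=k$ and to an embedding of $k_0$ into $E=\bC$. Thus the conclusion for $f$ and $g$ follows from the theorem over $\bC$.

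Second, the case $n<3$ follows from the case $n=3$. Indeed, adjoin new variables and extend $\delta$ linearly over the polynomials in them. The image of the extension meets $A$ in $\im\delta$. This construction preserves local finiteness. It also preserves each of the following classes: derivations, $\cE$-derivations, and $\cE$-derivations $1-\phi$ with $\phi$ an automorphism.

Lemma \ref{Jordan} and Proposition \ref{Graded} now prove the theorem for all $n\le3$ when $\delta$ is a derivation, and also when $\delta=1-\phi$ with $\phi$ an automorphism.

It remains to treat $\delta=1-\phi$ for an arbitrary locally finite endomorphism $\phi$ of $A=\bC[x,y,z]$. By (\ref{Mult}), $A=A'\oplus J$, where $A'=\bigoplus_{\lambda\ne0}A(\lambda)$ is a subalgebra and $J=A(0)$ is an ideal. By (F6), $A'$ is a polynomial algebra in at most three variables. Since $\phi$ restricts to a locally finite automorphism of $A'$, the subspace $\delta(A')$ is a Mathieu subspace of $A'$. As $\delta$ is bijective on $J$, we have $\im\delta=\delta(A')\oplus J$. This is the inverse image of $\delta(A')$ under the homomorphism $A\to A/J\simeq A'$, and hence a Mathieu subspace of $A$.
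\end{proof}

\section{\bf A Counterexample in Four Variables}\label{S5}

In this section we show that the bound $n\le3$ in Theorem \ref{MainThm} is sharp, even for linear locally nilpotent derivations.

\begin{theo}\label{ThmCounter}
Let $A=k[a,b,x,y]$ be the polynomial algebra in four variables, and put
\[
D=a\p_x+b\p_y,\qquad f=y\,(b+a^2y)(1+ax)^2,\qquad g=ax.
\]
Then $f^m\in\im D$ and $gf^m\notin\im D$ for all $m\ge1$. In particular, $\im D$ is not a Mathieu subspace of $A$.
\end{theo}

Give $a,b$ weight $1$ and $x,y$ weight $-1$. Then $D$ raises weights by $2$, while $f$ and $g$ have weight $0$. Let $\theta:A\to k[w,t,z,z^{-1}]$ be the algebra homomorphism given by
\[
\theta(a)=1,\qquad\theta(b)=(t-w)z^{-1},\qquad\theta(x)=z,\qquad\theta(y)=t.
\]
With $\CT$ denoting the constant term with respect to $z$, define
\[
L(h)=\int_0^w\CT(\theta(h))\,dt\ \in k[w]\qquad(h\in A).
\]

A functional of this shape was used by M\"uger and Tuset \cite{MT} to express the Haar integral on $SU(2)$, and Long \cite{L2} found that its kernel is not a Mathieu subspace. Our $f$ is modeled on Long's examples. In particular, the cancellation through the coefficient of $z^m$ in $(1+z)^{m-1}$, used below, is taken from \cite{L1}. What we add is a polynomial of weight zero with this behavior, together with the following description of $\im D$ in weight zero.

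\begin{lemma}\label{Criterion}
An element $h\in A$ of weight $0$ lies in $\im D$ if and only if $L(h)=0$.
\end{lemma}

\begin{proof}
Write $[i,j,r,s]$ for the monomial $a^ib^jx^ry^s$. Then
\begin{align}
D[i,j,r,s]&=r\,[i+1,j,r-1,s]+s\,[i,j+1,r,s-1],\label{Dmon}\\
\theta[i,j,r,s]&=z^{r-j}\,t^s(t-w)^j,\label{Tmon}
\end{align}
where terms with coefficient zero are omitted.

If $h\in\im D$ has weight $0$, then it is the image of an element of weight $-2$. So let $u=[i,j,r,s]$ have weight $-2$. By (\ref{Dmon}) and (\ref{Tmon}), $\CT(\theta(Du))=0$ unless $r=j+1$. In that case $s=i+1\ge1$ and
\[
\theta(Du)=\p_t\bigl(t^s(t-w)^{j+1}\bigr),
\]
whose integral from $0$ to $w$ vanishes. Thus $L(Du)=0$ in all cases, and $L(h)=0$.

For the converse, let $[i,j,r,s]$ have weight $0$, and put $e=i-s=r-j$. If $i\ge1$, then (\ref{Dmon}) applied to $[i-1,j,r+1,s]$ gives
\begin{equation}\label{Step}
[i,j,r,s]\equiv-\frac{s}{r+1}\,[i-1,j+1,r+1,s-1]\pmod{\im D}.
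\end{equation}
For $s\ge 1$, the monomial on the right has weight $0$ and the same value of $e$.

If $e>0$, then $i>s$, and induction on $s$ using (\ref{Step}) shows that $[i,j,r,s]\in\im D$. The same holds if $e<0$, because the automorphism $a\leftrightarrow b$, $x\leftrightarrow y$ commutes with $D$ and changes the sign of $e$. If $e=0$, then $s$ applications of (\ref{Step}) show that $[i,j,r,s]$ is congruent to a scalar multiple of $(bx)^{i+j}$.

Hence every $h$ of weight $0$ is congruent modulo $\im D$ to a sum $\sum_nc_n(bx)^n$ with $c_n\in k$. By the first part of the proof,
\[
L(h)=\sum_nc_n\int_0^w(t-w)^n\,dt=\sum_n\frac{(-1)^nc_n}{n+1}\,w^{n+1}.
\]
If $L(h)=0$, then all $c_n$ vanish, and $h\in\im D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCounter}]
We have $\theta(g)=z$ and
\[
\theta(f)=t\Bigl(\frac{t-w}{z}+t\Bigr)(1+z)^2=\frac{1+z}{z}\,\tau(\tau-w),\qquad\text{where }\tau=(1+z)t.
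\]
Fix $m\ge1$, and put $Q(X)=\int_0^X\tau^m(\tau-w)^m\,d\tau\in k[w][X]$. Changing the variable of integration from $t$ to $\tau$, we find
\[
\int_0^w\theta(f)^m\,dt=z^{-m}(1+z)^{m-1}\,Q(w+wz).
\]
Since $(X-w)^m$ divides $Q'(X)$, we have $Q(w+wz)\equiv Q(w)$ modulo $z^{m+1}$. Therefore $L(f^m)$ and $L(gf^m)$ are the coefficients of $z^m$ and of $z^{m-1}$, respectively, in $Q(w)(1+z)^{m-1}$. This gives
\begin{equation}\label{Values}
L(f^m)=0,\qquad L(gf^m)=Q(w)=\frac{(-1)^m(m!)^2}{(2m+1)!}\,w^{2m+1}\ne0.
\end{equation}
The theorem now follows from Lemma \ref{Criterion}.
\end{proof}

\begin{corol}\label{Final}
For $n\ge1$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] The image of every locally finite derivation of $k[x_1,\dots,x_n]$ is a Mathieu subspace.
\item[(b)] The image of every locally finite $\cE$-derivation of $k[x_1,\dots,x_n]$ is a Mathieu subspace.
\item[(c)] $n\le3$.
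\end{enumerate}
The same is true with ``locally nilpotent'' in place of ``locally finite''.
\end{corol}

\begin{proof}
By Theorem \ref{MainThm}, (c) implies (a) and (b). For $n\ge4$, extend the derivation $D$ of Theorem \ref{ThmCounter} by zero on the remaining variables. The image of the extension $\tilde D$ meets $k[a,b,x,y]$ in $\im D$, so it is not a Mathieu subspace. By (\ref{ExpImage}), the $\cE$-derivation $1-\exp\tilde D$ has the same image as $\tilde D$. Both maps are locally nilpotent.
\end{proof}

We close with two remarks. First, Zhao's LNED conjecture \cite{Z2} asserts that locally nilpotent derivations and $\cE$-derivations map all ideals to Mathieu subspaces. Taking the unit ideal, we see that it also fails for polynomial algebras in $n\ge4$ variables. Our results do not decide it for general ideals in two or three variables.

Second, Theorem \ref{MainThm} does not extend to all smooth factorial affine threefolds, and the assumption on the plinth ideal in Theorem \ref{ThmLND} cannot be dropped even in dimension three. Indeed, $D$ induces a locally nilpotent derivation of the coordinate ring $k[a,b,x,y]/(ay-bx-1)$ of $SL_2$, whose image contains the classes of all $f^m$. Suppose that it contained the class of some $gf^m$. Taking components of weight $0$, and using Lemma \ref{Criterion} and $\theta(ay-bx)=w$, we would get $L(gf^m)\in(w-1)k[w]$. This contradicts (\ref{Values}).

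\end{document}
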